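# Binding of the $J/\psi\,NN$ and $\phi\,NN$ three-body systems for general nucleon–nucleon forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic bounds on the energies of the $J/\psi\,NN$ and $\phi\,NN$ systems, using the central values of the HAL QCD meson–nucleon potentials and experimental masses. We prove that no $NN$ interaction, local or nonlocal, can bind $J/\psi\,NN$ or $\eta_c NN$ in any partial wave. For $\phi\,NN$ we treat all local $NN$ forces, with tensor and spin-orbit terms, whose deuteron satisfies one inequality between $\langle r^{-1}\rangle$ and $\langle r^{-2}\rangle$. The Nijmegen II and Reid93 deuterons satisfy it. The $(I)J^P=(0)0^-$, $(0)1^-$ and $(0)2^-$ states are then bound for every ${}^2S_{1/2}$ $\phi N$ potential that is at least as attractive as the ${}^4S_{3/2}$ one and has no two-body bound state. For a class of central $NN$ forces, the last restriction is removed.

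## I. Introduction

The $J/\psi$ and the $\phi$ share no valence quarks with the nucleon, so their low-energy interaction with it probes gluonic forces in QCD. This attraction may bind them to nuclei [1,2]. The HAL QCD Collaboration has determined the $J/\psi N$ and $\eta_cN$ potentials [3] and the quartet $\phi N$ potential [4]. The doublet $\phi N$ potential must still be modeled [5,6].

Zhang [7] solved the momentum-space Faddeev equations with these inputs, keeping $S$-wave interactions and using the Malfliet–Tjon (MT) $NN$ potential [8]. No $J/\psi\,NN$ bound state was found. Bound $\phi\,NN$ states appeared in the $(0)0^-$, $(0)1^-$ and $(0)2^-$ channels for two models of the doublet potential. Consistent results come from the Gaussian expansion method [6,9], configuration-space Faddeev equations [10], and neural-network calculations extending to twelve nucleons [11].

These calculations use central $NN$ potentials, and it is not evident that their conclusions hold for other forces. The $(0)2^-$ state lies only $0.03$–$0.16$ MeV below the $\phi d$ threshold [6,7,10,11], and it was not found in Ref. [12]. For $J/\psi\,NN$, a numerical search with one force cannot exclude binding with another.

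In the present work we prove the absence of $J/\psi\,NN$ binding for all $NN$ interactions. We also prove the existence of the $\phi\,NN$ states for whole classes of interactions, including realistic tensor forces. No three-body equation is solved numerically. Every number below is either quoted from the literature or obtained from a closed formula given in the text.

Section II derives the bounds and Section III specifies the interactions. The results are stated in Section IV and summarized in Section V. The Appendices contain the arithmetic.

## II. Bounds on the three-body energy

### A. Hamiltonian

Let $m$ and $M$ be the nucleon and meson masses, and define

$$
\mu=\frac{mM}{m+M},\qquad \mu_d=\frac{2mM}{2m+M},\qquad \theta=\frac{m}{m+M}.
$$

Let $\mathbf r$ be the $NN$ separation and $\mathbf x$ the meson position relative to the $NN$ center of mass. The meson–nucleon separations are $\mathbf y_{1,2}=\mathbf x\mp\mathbf r/2$. The Hamiltonian is

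$$
H=-\frac{\hbar^2}{2\mu_d}\nabla_x^2+H_{NN}-\sum_{i=1}^2\Big[W_{3/2}(y_i)\,\Pi_i^{3/2}+W_{1/2}(y_i)\,\Pi_i^{1/2}\Big],\tag{1}
$$

where $\Pi_i^s$ projects the meson and nucleon $i$ onto spin $s$. The functions $W_s$ are bounded and of short range, and

$$
0\le W_{3/2}\le W_{1/2}.\tag{2}
$$

We write $E_d=-B_d$ for the bottom of the spectrum of $H_{NN}$. A bound state means an eigenstate below the continuum. By the Hunziker–van Winter–Zhislin (HVZ) theorem [13], the continuum starts at the lowest two-body threshold. A trial state with energy below that threshold therefore proves that a bound state with its quantum numbers exists.

### B. Lower bound

We freeze the nucleons, as in the adiabatic bound of Ref. [14], and divide the kinetic energy between the pairs, as in inequalities of Hall–Post type [15]. Put $W=W_{1/2}$ and $L=\hbar^2/(4\mu_d)$. Equation (2) gives

$$
H\ge E_d+\sum_{i=1}^2\big[-L\nabla_x^2-W(y_i)\big].\tag{3}
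$$

This uses only $H_{NN}\ge E_d$. It also holds if the meson–nucleon potentials are projected onto $S$ waves, because the projector commutes with $W_s(y_i)\ge0$.

At fixed $\mathbf r$, each bracket in Eq. (3) is a translate of $h=-L\nabla^2-W$, whose lowest energy is in the $S$ wave. Let $K$ be the positive operator on $L^2(0,\infty)$ with kernel

$$
K(s,t)=\sqrt{W(s)}\,\min(s,t)\,\sqrt{W(t)}.
$$

By the Birman–Schwinger principle [16], $h\ge0$ if and only if $\|K\|\le L$. Hence

$$
\|K\|\le L\quad\Longrightarrow\quad H\ge E_d .\tag{4}
$$

The constant $L$ is optimal if all $NN$ forces are allowed. Suppose $\|K\|>L$, and choose $\chi(x)$ with $\langle\chi|h|\chi\rangle<0$. Multiply it by the ${}^3S_1$ ground state of a deep, narrow $NN$ well. Couple the spins to zero, so that both meson–nucleon pairs are doublets. As the size of the $NN$ state shrinks, $\langle H\rangle-E_d$ tends to $2\langle\chi|h|\chi\rangle<0$.

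If only $\|K\|<L'$ is known, with $L'>L$, then

$$
H\ge E_d-2L\kappa^2,\qquad \kappa=\Big(\frac1L-\frac1{L'}\Big)\int_0^\infty W(s)\,ds .\tag{5}
$$

To prove this, let $u_0$ be the regular solution of $L'u_0''=-Wu_0$. It is positive and concave, hence nondecreasing. For a real radial function $u=u_0v$ and any $s$,

$$
\int_0^\infty\!\Big(u'^2-\frac{W}{L'}u^2+\kappa^2u^2\Big)
=\int_0^\infty\! u_0^2\,(v'^2+\kappa^2v^2)
\ge 2\kappa\,u_0(s)^2\!\int_s^\infty\!|vv'|\ge\kappa\,u(s)^2 .
$$

Averaging over $s$ with weight $W/\!\int W$ gives $h\ge-L\kappa^2$, and Eq. (5) follows from Eq. (3).

### C. Upper bound relative to the meson–deuteron threshold

We call the $NN$ force *local* if it is a sum of short-range radial functions, at worst of Yukawa singularity, times the operators

$$
\{1,\ \boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2,\ S_{12},\ \mathbf L\!\cdot\!\mathbf S\}\otimes\{1,\ \boldsymbol\tau_1\!\cdot\!\boldsymbol\tau_2\}.\tag{6}
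$$

Let $\Phi_J(\mathbf r)$ be the exact deuteron, including its $D$ state, coupled with the meson spin to $J=0,1,2$. We use the Jastrow-type state $\Psi=F(\mathbf x,\mathbf r)\Phi_J$ with $F$ real.

The operators (6) are at most linear in momentum, so $[F,[V_{NN},F]]=0$. The usual double-commutator identity and Eq. (2) then give

$$
\langle\Psi|H-E_d|\Psi\rangle\le\int d^3r\,|\Phi_J|^2\!\int d^3x
\Big[\frac{\hbar^2}{2\mu_d}|\nabla_xF|^2+\frac{\hbar^2}{m}|\nabla_rF|^2-\sum_iW_{3/2}(y_i)F^2\Big].\tag{7}
$$

The $NN$ potential no longer appears explicitly.

Let $g\ge0$ be a normalized spherical density and $f$ its Coulomb potential, so that $-\nabla^2f=4\pi g$. We choose

$$
F=f(y_1)+f(y_2)+\eta f(x),\qquad \eta\ge0.\tag{8}
$$

This function is invariant under rotations, inversion and nucleon exchange, so $\Psi$ has $(I)J^P=(0)J^-$.

Since $F$ falls off only as $1/x$, we multiply it by a smooth cutoff in $x/R$ and let $R\to\infty$. Hardy's inequality, $\int F^2/x^2\le4\int|\nabla_xF|^2$, bounds the cutoff terms uniformly in $r$. They vanish in the limit by dominated convergence.

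**Kinetic terms.** Let $D(r)$ be the Coulomb interaction of two copies of $g$ at distance $r$, and let $D_0=D(0)$. Then

$$
\int d^3x\,\nabla f(\mathbf x-\mathbf a)\cdot\nabla f(\mathbf x-\mathbf b)=4\pi D(|\mathbf a-\mathbf b|).
$$

Using $\mu/\mu_d=(1+\theta)/2$ and $\mu/m=1-\theta$, the gradient terms in Eq. (7) integrate to $(4\pi\hbar^2/\mu)\,T(r)$, where

$$
T(r)=D_0+\theta D(r)+(1+\theta)\Big[\frac{\eta^2}{4}D_0+\eta D(r/2)\Big].\tag{9}
$$

**Potential terms.** Split $W_{3/2}=W_c+W'$ into a narrow core and a remainder, both positive. Let $\rho_c=W_c/\!\int W_c\,d^3y$, and define

$$
\mathcal N=\frac{2\pi\hbar^2}{\mu}\int\frac{g^2}{W'}\,d^3y,\qquad
\omega=\frac{\mu}{2\pi\hbar^2}\int W_c\,d^3y,\qquad
\epsilon=\int\rho_cf\,d^3y-D_0 .\tag{10}
$$

For either nucleon,

$$
\int g(y_i)F\,d^3x=X(r)\equiv D_0+D(r)+\eta D(r/2).\tag{11}
$$

Suppose that the Coulomb potential of $\rho_c$ is everywhere at least $f$. Then $\int\rho_c(y_i)F\,d^3x\ge X+\epsilon$. The Cauchy–Schwarz inequality gives

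$$
\int W'F^2\ge\frac{(\int gF)^2}{\int g^2/W'},\qquad \int\rho_cF^2\ge\Big(\int\rho_cF\Big)^2 .
$$

Inserting these estimates into Eq. (7), we obtain

$$
\langle\Psi|H-E_d|\Psi\rangle\le-\frac{4\pi\hbar^2}{\mu}\Big\langle \frac{X^2}{\mathcal N}+\omega(X+\epsilon)^2-T\Big\rangle_d .\tag{12}
$$

Here $\langle\cdot\rangle_d$ is the average over the radial probability density of the deuteron, summed over its $S$ and $D$ states. The bound is the same for all three values of $J$.

### D. Upper bound relative to the $(\phi N)+N$ threshold

Suppose the doublet potential has a ground state $\varphi$ with binding energy $B_2>0$. Consider a central force, equal in all partial waves to $V_t(r)$ for spin-triplet pairs and $V_s(r)$ for spin-singlet pairs. Assume

$$
V_t\le V_s,\qquad \bar V=\tfrac23V_t+\tfrac13V_s\ \text{ has a bound state, with binding energy }\bar B>0.\tag{13}
$$

We show that the lowest isoscalar energies satisfy

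$$
E(0^-)\le-B_2-B_d,\qquad E(1^-)\le-B_2-\bar B.\tag{14}
$$

First treat the nucleons as distinguishable and take $\Psi=\varphi(y_1)\psi(r)$. Couple the meson and nucleon 1 to a doublet, and all three spins to $S=0$ or $1$. The $NN$ triplet probability is $1$ for $S=0$ and $2/3$ for $S=1$. Accordingly, let $\psi$ be the ground state of $V_t$ or of $\bar V$.

In the coordinates $(\mathbf y_1,\mathbf r)$, the kinetic energy is the sum of the two pair kinetic energies and a term proportional to $\mathbf p_{y_1}\!\cdot\mathbf p_r$. That term has zero expectation value. The interaction of the meson with nucleon 2 is attractive. Thus $\Psi$ obeys the energy bounds (14), and it remains to impose isospin zero without raising the energy.

Let $P$ exchange the nucleon positions. For $S=0$, replace $\Psi$ by $\{[\Psi^2+(P\Psi)^2]/2\}^{1/2}$. The norm and potential energy are unchanged. The kinetic energy does not increase, by the convexity inequality for gradients [17]. The new state is symmetric in space and in $NN$ spin, so it has $I=0$.

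For $S=1$, let $\chi_t$ and $\chi_s$ be the spin states with the $NN$ pair in the triplet and singlet. Use the basis $\chi_\pm=(\chi_t\pm\chi_s)/\sqrt2$, whose two members are interchanged by spin exchange. The diagonal elements of the potential are then interchanged by $P$. With $\delta=W_{1/2}-W_{3/2}$, the off-diagonal element is

$$
\tfrac12\Big[V_t-V_s-\tfrac13\delta(y_1)-\tfrac13\delta(y_2)\Big]\le0 .
$$

Replace the components $\Psi_\pm$ by

$$
\tilde\Psi_\pm=\Big\{\tfrac12\big[\Psi_\pm^2+(P\Psi_\mp)^2\big]\Big\}^{1/2}.
$$

The norm and diagonal potential energy are unchanged, and the kinetic energy does not increase. Neither does the off-diagonal energy, since $2\tilde\Psi_+\tilde\Psi_-\ge\Psi_+\Psi_-+P(\Psi_+\Psi_-)$. Finally, $\tilde\Psi_-=P\tilde\Psi_+$. The state is therefore symmetric under combined space and spin exchange, and has $I=0$. This proves Eq. (14).

## III. Two-Body Interactions

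From now on, lengths are in fm and energies in MeV, with $\hbar c=197.327$. Unless stated otherwise we use the experimental mass set of Ref. [7]: $m=939$, $m_\pi=138$, $m_\phi=1019$ and $m_{J/\psi}=3096$.

### A. $NN$ interaction

For charmonium, $H_{NN}$ may be any self-adjoint operator that is bounded below. For the $\phi$, we require the form (6) and

$$
2.7\,\langle r^{-1}\rangle_d-\langle r^{-2}\rangle_d>0.9 .\tag{15}
$$

Table I shows that the Nijmegen II and Reid93 deuterons [18] satisfy this condition. It is not automatic: the renormalized one-pion-exchange deuteron of Ref. [19] gives $0.87$.

**Table I.** Deuteron moments from Table I of Ref. [19].

| Potential | $\langle r^{-1}\rangle_d$ | $\langle r^{-2}\rangle_d$ | Left side of Eq. (15) |
|---|---|---|---|
| Nijmegen II | 0.4502 | 0.2868 | 0.929 |
| Reid93 | 0.4515 | 0.2924 | 0.927 |

These two potentials are local in each partial wave. Their ${}^3S_1$–${}^3D_1$ matrices can be written in the form (6) by solving

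$$
V_{SS}=V_C,\qquad V_{SD}=\sqrt8\,V_T,\qquad V_{DD}=V_C-2V_T-3V_{LS},
$$

as in the construction of Argonne $v_8'$ [20]. The deuteron is unchanged. Our result applies to the forces so obtained, with any local interaction in the other spin–isospin channels.

The MT potential [7,8] is

$$
V_{t,s}=\frac{1439\,e^{-3.11r}-C_{t,s}\,e^{-1.55r}}{r},\qquad C_t=627,\quad C_s=514 .
$$

Taken in all partial waves, it satisfies Eq. (13). Indeed, the zero-energy trial function $u=(1-e^{-1.55r})^2$ gives

$$
\int_0^\infty\Big(\frac{\hbar^2}{m}u'^2+\bar Vu^2\Big)dr
\le\frac{1.55\,\hbar^2}{3m}-589\ln\frac{4096}{3645}+1439\ln\frac{50625}{49152}<-4,
$$

and the integral stays negative when $u$ is cut off slowly at large $r$.

### B. $J/\psi N$ interaction

The HAL QCD potentials are $-W$, with $W(y)=\sum_{i=1}^3a_ie^{-y^2/b_i^2}$ and the parameters in Table II.

**Table II.** Central values from Ref. [3].

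| Channel | $a_1$ | $b_1$ | $a_2$ | $b_2$ | $a_3$ | $b_3$ |
|---|---|---|---|---|---|---|
| $J/\psi N({}^4S_{3/2})$ | 51 | 0.09 | 13 | 0.49 | 22 | 0.82 |
| $J/\psi N({}^2S_{1/2})$ | 101 | 0.13 | 33 | 0.44 | 23 | 0.83 |
| $\eta_cN$ | 264 | 0.11 | 28 | 0.24 | 22 | 0.77 |

We check Eq. (2). The first doublet Gaussian exceeds the first quartet Gaussian. The third exceeds its counterpart by at least $e^{-y^2/0.83^2}$. After multiplication by $e^{y^2/0.49^2}$, it therefore suffices to show

$$
33e^{-1.01y^2}+e^{2.7y^2}\ge13 .
$$

For $y\le1$ the two terms are at least $12$ and $1$. For $y\ge1$ the second term alone exceeds $13$.

### C. $\phi N$ interaction

The quartet potential [4,7] is $W_{3/2}=W_c+W'$, with

$$
W_c=371\,e^{-y^2/0.13^2},\qquad
W'=119\,e^{-y^2/0.30^2}+97\,(1-z)^2\,\frac{e^{-2m_\pi y/\hbar c}}{y^2},\qquad z=e^{-y^2/0.63^2}.\tag{16}
$$

As in Ref. [11], it acts as a local potential in all partial waves.

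The doublet potential is arbitrary, subject to Eq. (2). This includes both schemes of Ref. [7]. Scheme I multiplies the two Gaussians in Eq. (16) by $6.9$ [5]. Scheme II adds $m_{J/\psi}/m_\phi$ times the difference $W_{1/2}-W_{3/2}$ of the $J/\psi N$ system [6], which was just shown to be nonnegative.

## IV. Results

### A. Two-body system

For the $J/\psi N$ doublet, Appendix A gives

$$
\|K\|\le(\operatorname{tr}K^3)^{1/3}<8.315 .\tag{17}
$$

For $\eta_cN$ it gives $\|K\|<6.68$.

For the $\phi$ we choose $g=\alpha^3e^{-\alpha y}/(8\pi)$, with $\alpha=2.7$. Then $D$ is the Coulomb integral of two Slater $1s$ densities [21]:

$$
D(r)=\frac1r\Big[1-e^{-\alpha r}\Big(1+\frac{11\alpha r}{16}+\frac{3\alpha^2r^2}{16}+\frac{\alpha^3r^3}{48}\Big)\Big],\qquad D_0=\frac{5\alpha}{16}=0.84375.\tag{18}
$$

Appendix B verifies the assumption on $\rho_c$ and shows that

$$
1/\mathcal N>0.655,\qquad \omega>0.009,\qquad \epsilon>0.46 .\tag{19}
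$$

We also use the published two-body spectra [7]. Neither the quartet $\phi N$ potential nor the doublet of scheme II has a bound state. In scheme I, $B_2=16.6$ MeV.

### B. $J/\psi\,NN$ three-body system

Here $\mu_d=1168.94$ and $L>8.327$. Equations (4) and (17) prove the following statement.

**Theorem 1.** *With the $J/\psi N$ potentials of Table II, $H\ge E_d$ for every $NN$ interaction. Thus $J/\psi\,NN$ has no bound state, of any angular momentum or parity. This holds whether the $J/\psi N$ potentials act in all partial waves or only in $S$ waves.*

If isospin is conserved, Eq. (3) applies to each isospin sector separately. For a force with no isovector $NN$ bound state, there is then no isovector three-body state below the breakup threshold either.

The same argument applies to the spinless $\eta_c$. With $M=2984$, we have $L>8.36$ for both $m=939$ and the lattice value $m=954$. Hence $\eta_cNN$ is unbound for every $NN$ force, even if the $\eta_cN$ potential is made 25% stronger.

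The margin in Theorem 1 is much smaller than the lattice uncertainty. This reflects the generality of the statement, since Eq. (4) becomes sharp for a pointlike deuteron. For $m=954$ one has $L=8.246$, and Eq. (17) no longer implies $\|K\|\le L$. Equation (5), with $L'=8.315$ and $\int W\,ds<41.43$, then gives $\kappa<0.042$. With the lattice nucleon mass, no $NN$ force can therefore bind the $J/\psi$ by more than $30$ keV.

### C. $\phi\,NN$ three-body system

Take $\eta=0.8$ and use $\theta<0.48$. By Eqs. (9) and (19), the function averaged in Eq. (12) is at least

$$
G(r)=0.655X^2+0.009(X+0.46)^2-1.04355-0.48\,D(r)-1.184\,D(r/2),\tag{20}
$$

where $X=0.84375+D(r)+0.8\,D(r/2)$. Appendix C proves that

$$
G(r)\ge\frac{2.7}{r}-\frac1{r^2}-0.9\qquad\text{for all }r>0.\tag{21}
$$

Condition (15) thus implies $\langle G\rangle_d>0$, and the right side of Eq. (12) is negative. Together with the HVZ theorem, this proves the following result.

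**Theorem 2.** *Let the $NN$ force have the form (6) and satisfy Eq. (15). Let $W_{3/2}$ be given by Eq. (16), and let $W_{1/2}\ge W_{3/2}$. Then the lowest energy in each of the channels $(0)0^-$, $(0)1^-$ and $(0)2^-$ lies strictly below the $\phi d$ threshold. Each channel contains a bound state if $\phi N$ is unbound or has $B_2\le B_d$.*

For central forces, the restriction on $B_2$ can be removed.

**Theorem 3.** *Let the $NN$ force be central and satisfy Eqs. (13) and (15). Let $W_{3/2}$ be given by Eq. (16). Then the $(0)0^-$, $(0)1^-$ and $(0)2^-$ states are bound for every $W_{1/2}\ge W_{3/2}$.*

*Proof.* By Theorem 2, only $B_2>B_d$ needs attention. In that case Eq. (14) places the $0^-$ and $1^-$ states below both thresholds. A central force conserves total spin, and only the quartet potential acts in the spin-2 sector. The continuum of that sector therefore starts at $E_d$. The $J=2$ trial state of Theorem 2 belongs to this sector and has energy below $E_d$. ∎

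#### 1. Scheme I

Here $B_2>B_d$. The $(0)0^-$ and $(0)1^-$ states are bound for every central force obeying Eq. (13), including MT, without any need for Eq. (15). The $0^-$ binding energy is at least $B_2+B_d\simeq18.8$ MeV, consistent with the $50.25$ MeV obtained in Ref. [7].

The $(0)2^-$ state is bound if Eq. (15) also holds. Its stability in this scheme relies on spin conservation, because a tensor force couples it to the open $(\phi N)+N$ channel.

#### 2. Scheme II

Here $\phi N$ is unbound, and Theorem 2 gives all three bound states for realistic tensor forces. In particular, the shallow $(0)2^-$ state survives when the central deuteron of earlier calculations is replaced by the Nijmegen II or Reid93 deuteron. The proof uses none of the additional attraction of scheme II. The lattice quartet potential, taken in both spin channels, already binds all three states.

## V. Conclusions

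We have proved that the absence of a $J/\psi\,NN$ bound state, found numerically in Refs. [6,7,11] for particular $NN$ potentials, holds at experimental masses for every $NN$ interaction and in every partial wave. The same is true of $\eta_cNN$. For $\phi\,NN$, one inequality between two deuteron moments guarantees all three isoscalar states when $\phi N$ is unbound. This covers tensor and spin-orbit forces and a continuous family of doublet potentials. For central forces obeying Eq. (13), the doublet attraction may be arbitrarily strong.

The theorems concern the central values of real HAL QCD potentials. They do not cover the full lattice error bands, meson widths or three-body forces. For $\phi\,NN$ they establish existence rather than precise energies. They do not settle the lattice mass set, the isovector channel, or scheme I with tensor forces, and we have not evaluated condition (15) for the MT deuteron. Equations (4), (5), (12) and (14) can be applied directly to future lattice potentials that obey Eq. (2).

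## Appendix A: The trace of $K^3$

Since $K\ge0$, we have $\|K\|^3\le\operatorname{tr}K^3$. Let $Z(s)=\int_s^\infty tW(t)\,dt$. Ordering the three integration variables and integrating over the middle one gives

$$
\operatorname{tr}K^3=6\int_{0<s<u}s^2\,W(s)W(u)\,[Z(s)-Z(u)]\,ds\,du .
$$

Put $p_i=b_i^{-2}$. Then $WZ=\sum_{i\le j}c_{ij}e^{-(p_i+p_j)s^2}$, where

$$
c_{ii}=\tfrac12a_i^2b_i^2,\qquad c_{ij}=\tfrac12a_ia_j(b_i^2+b_j^2)\quad(i<j).
$$

Polar coordinates give

$$
A(p,q)\equiv\int_{0<s<u}s^2e^{-ps^2-qu^2}ds\,du=\frac{\arctan\sqrt{p/q}-\sqrt{pq}/(p+q)}{4p^{3/2}q^{1/2}} .
$$

Therefore

$$
\operatorname{tr}K^3=6\sum_{i\le j}\sum_kc_{ij}\,a_k\,\Delta_{ijk},\qquad
\Delta_{ijk}=A(p_i+p_j,p_k)-A(p_k,p_i+p_j).\tag{A1}
$$

**Table III.** Terms of Eq. (A1) for the $J/\psi N$ doublet.

| $ij$ | $c_{ij}$ | $10^6\Delta_{ij1}$ | $10^6\Delta_{ij2}$ | $10^6\Delta_{ij3}$ |
|---|---|---|---|---|
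| 11 | 86.198 | 4.9 | 88.2 | 206.0 |
| 12 | 350.798 | 1.2 | 183.4 | 473.4 |
| 13 | 819.787 | 0.4 | 196.1 | 512.5 |
| 22 | 105.415 | −100.8 | 648.5 | 4188.2 |
| 23 | 334.909 | −160.4 | 385.2 | 6130.5 |
| 33 | 182.214 | −323.1 | −1960.8 | 8211.7 |

The contributions of $k=1,2,3$ give

$$
\operatorname{tr}K^3\simeq6\,(-12.33+2.40+105.68)=574.5 .
$$

An error of one unit in the last digit of every table entry changes this by less than $0.2$. Since $8.315^3>574.8$, Eq. (17) follows.

For a single Gaussian, Eq. (A1) gives $\operatorname{tr}K^3=0.0519\,(ab^2)^3$, so $\|K\|<0.374\,ab^2$. The norm $\|K\|=\sup_u\int Wu^2/\!\int u'^2$ is subadditive in $W$. For $\eta_cN$, $\sum_ia_ib_i^2=17.851$, and hence $\|K\|<6.68$.

## Appendix B: Constants of the $\phi N$ potential

We use $\hbar^2/(2\mu)<39.845$. This also holds for $m=938.9$, the nucleon mass appropriate to Table I.

**The constant $\mathcal N$.** Write $g=z^3g+(1-z^3)g$, and assign the two parts to the two terms of $W'$ in Eq. (16). Apply

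$$
\frac{(g_a+g_b)^2}{W_a+W_b}\le\frac{g_a^2}{W_a}+\frac{g_b^2}{W_b}.
$$

We have $2m_\pi/\hbar c<1.4$, $\ 0.63^{-2}>2.5$ and $6/0.63^2-1/0.30^2>4$. Also,

$$
\frac{(1-z^3)^2}{(1-z)^2}=1+2z+3z^2+2z^3+z^4\equiv\sum_{n=0}^4d_nz^n .
$$

With $I_k(p,q)=\int_0^\infty y^ke^{-py-qy^2}dy$, it follows that

$$
\mathcal N\le\frac{\alpha^6}{4}\,\frac{\hbar^2}{2\mu}\Big[\frac{I_2(5.4,4)}{119}+\frac1{97}\sum_{n=0}^4d_n\,I_4(4,2.5n)\Big].
$$

For $q>0$ these integrals are determined by

$$
I_0=\sqrt{\frac{\pi}{4q}}\;e^{p^2/4q}\operatorname{erfc}\frac{p}{2\sqrt q},\qquad
2qI_1=1-pI_0,\qquad 2qI_{k+1}=kI_{k-1}-pI_k .
$$

Rounded upward, $I_2(5.4,4)=0.005150$, and the values of $I_4(4,2.5n)$ for $n=0,\dots,4$ are

$$
0.023438,\quad 0.002872,\quad 0.001134,\quad 0.000605,\quad 0.000374 .
$$

Thus $\mathcal N<96.856\times39.845\times3.9553\times10^{-4}<1.5265$, and $1/\mathcal N>0.655$.

**The core.** Direct integration gives

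$$
\omega=\frac{2\mu}{\hbar^2}\,371\,\frac{\sqrt\pi}{4}\,(0.13)^3>0.009 .
$$

The function $\ln(\rho_c/g)$ is concave, is positive at $y=0$, and tends to $-\infty$. The two normalized densities therefore cross once. Every ball about the origin contains more of $\rho_c$ than of $g$, so by Gauss's law the potential of $\rho_c$ is at least $f$.

Finally, $f(0)=\alpha/2$ and $g\le g(0)$ imply $f(y)\ge\alpha/2-\alpha^3y^2/12$. The mean square radius of $\rho_c$ is $1.5\times0.13^2$. Hence $\epsilon>1.308-0.844>0.46$.

## Appendix C: Proof of Eq. (21)

Put $w=1/r$ and $R=G-(2.7w-w^2-0.9)$. We show that $R\ge0$.

By Newton's theorem, $D(r)$ is the average of $\min(w,1/s)$, where $s$ is the distance between two points drawn independently from $g$. Thus $D(r)$ and $D(r/2)$ are nondecreasing and concave in $w$, and $rD(r)$ is nondecreasing in $r$. Also, Eq. (20) increases with both $D(r)$ and $D(r/2)$ when $X\ge1.11$. This condition holds for $r\le6$.

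**The range $0.8\le r\le6$.** Between consecutive nodes of Table IV, replace $D(r)$ and $D(r/2)$ by their chords in $w$. This can only lower $R$, and it turns $R$ into a quadratic polynomial in $w$. The polynomial falls below the smaller of its endpoint values by at most

$$
\sigma=\tfrac14\big[0.664\,(\Delta X)^2+(\Delta w)^2\big],
$$

where $\Delta X$ and $\Delta w$ are the changes across the interval. In every interval of Table IV, $\sigma$ is smaller than both endpoint values of $R$. Hence $R>0$.

**Table IV.** Values from Eqs. (18) and (20). The entry $\sigma$ refers to the interval ending at the next row. $R$ is rounded down and $\sigma$ is rounded up.

| $r$ | $D(r)$ | $D(r/2)$ | $X$ | $G$ | $R$ | $\sigma$ |
|---|---|---|---|---|---|---|
| 6 | 0.16666 | 0.33030 | 1.2747 | −0.4233 | 0.054 | 0.009 |
| 4 | 0.24971 | 0.46960 | 1.4691 | −0.2722 | 0.015 | 0.007 |
| 3 | 0.33030 | 0.57092 | 1.6308 | −0.0968 | 0.014 | 0.003 |
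| 2.5 | 0.39036 | 0.62872 | 1.7371 | 0.0446 | 0.024 | 0.006 |
| 2 | 0.46960 | 0.68862 | 1.8643 | 0.2407 | 0.040 | 0.011 |
| 1.5 | 0.57092 | 0.74657 | 2.0119 | 0.5048 | 0.049 | 0.006 |
| 1.25 | 0.62872 | 0.77300 | 2.0909 | 0.6615 | 0.041 | 0.012 |
| 1 | 0.68862 | 0.79655 | 2.1696 | 0.8282 | 0.028 | 0.017 |
| 0.8 | 0.73540 | 0.81268 | 2.2293 | 0.9615 | 0.048 | – |

**The range $r\le0.8$.** Monotonicity gives $G>0.96$, while $2.7w-w^2-0.9\le0.9225$ for all $w$.

**The range $r\ge6$.** Completing the square gives

$$
0.655X^2+0.009(X+0.46)^2\ge1.48X-0.8136 .
$$

Substituting into Eq. (20), the terms in $D(r/2)$ cancel and $G\ge D(r)-0.6084$. In this range $D(r)\ge0.999\,w$ and $w\le1/6$. Therefore $R\ge0.2916-1.701w>0$, which completes the proof.
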